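# A short, self-contained proof of Koiran's hitting-set theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koiran proved that explicit hitting sets for sums of products of sparse univariate polynomials imply that the permanent is not in VP⁰. His proof imports two substantial results: the computation of exponentially long products in the counting hierarchy, and a reduction to depth four with control of the constants. We replace the first by a telescoping sum and the second by counting paths in one graph. The only result from algebraic complexity that we use is Valiant's completeness theorem, and the appendix proves the form we need.

## 1. The theorem

Logarithms are in base 2. A *constant-free circuit* has binary gates $+,-,\times$, and its inputs are variables or $0,\pm1$. Its size is its number of gates, inputs included. The *formal degree* $\delta$ is 1 at an input, the maximum over the two children at a $\pm$ gate, and their sum at a $\times$ gate. The class VP⁰ consists of the families with constant-free circuits of polynomial size and formal degree.

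The class $\mathrm{SPS}_{s,e}$ consists of the polynomials $\sum_i\prod_j f_{ij}$, with $f_{ij}\in\mathbb Z[x]$, such that:

- the $f_{ij}$ have at most $s$ monomials in total;
- each of their coefficients is a difference of two nonnegative integers with at most $s$ nonzero binary digits;
- their degrees are at most $e$, and their coefficients have absolute value at most $2^e$.

An *algebraic number generator* is a sequence of nonzero polynomials $f_1,f_2,\ldots\in\mathbb Z[x]$ with two properties.

- For some integer $C\ge1$, each $f_i$ has degree at most $i^C$ and coefficients of absolute value at most $2^{i^C}$.
- Given $i,\alpha,j$ in binary, the $j$-th bit of the coefficient of $x^\alpha$ in $f_i$ can be decided in CH/poly. One of the bits records the sign.

Here CH, the counting hierarchy, consists of the languages obtained from P by finitely many majority quantifiers over strings of polynomial length.

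Let $H_m$ be the set of complex roots of the $f_i$ with $i\le m$. A set *hits* a class if no nonzero member of the class vanishes on the whole set.

**Theorem.** *Let $(f_i)$ be an algebraic number generator such that $H_{q(s)+r(e)}$ hits $\mathrm{SPS}_{s,e}$ for all $s,e$. Suppose that $r(e)=e^{o(1)}$, and that $q(s)\le 2^{(\log s)^{1+c}}$ for some $c<1$ and all large $s$. Then the permanent is not in VP⁰.*

*In fact, the $m\times m$ permanent has no constant-free circuits of size and formal degree $2^{(\log m)^{O(1)}}$.*

The first assertion is the main theorem of Koiran [1], with the same hypotheses. The second needs no extra argument.

### Previous work

Following Heintz and Schnorr [2], Koiran considers $g=f_1\cdots f_{2^n}$, which vanishes on $H_{2^n}$. He shows that if the permanent is easy, then a nonzero multiple of $g$ has a small SPS expression. We keep this plan. Besides Valiant's theory, his proof depends on two chains of results.

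1. **The bits of the coefficients of $g$.** Hesse, Allender and Barrington [3] put iterated multiplication and division in uniform TC⁰. Bürgisser [4] scales this up to the counting hierarchy. Koiran and Perifel [5] then pass from values of polynomials to coefficients. This machinery is still used in recent work [6].

2. **Depth four with bounded constants.** Koiran's companion paper [7] goes through homogenization, weighted addition gates, the weakly skew circuits of Malod and Portier, branching programs of controlled depth, and matrix powering. Tavenas [8] improved the size bound. The short proof of that bound by Chillara, Kumar, Saptharishi and Vinay [9] starts from the Valiant–Skyum–Berkowitz–Rackoff theorem. It does not bound the constants, as $\mathrm{SPS}_{s,e}$ requires.

The first chain can be avoided if one assumes instead a bound on real roots or on Newton polygons [10, 11]. In those settings one may choose a hard polynomial with simple coefficients. These arguments do not give the theorem above, where the roots are prescribed.

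Two preprints of 2026 give unconditional lower bounds for the permanent, namely $\exp(\Omega((\log m)^{4/3}))$ [12] and $\exp(\Omega((\log m/\log\log m)^2))$ [13]. I know them through the statements in [14]. They yield the first assertion, but by way of a full separation of VP from VNP. Their bounds do not yield the second assertion. We do not use them.

### What is new

The contribution is the proof, which removes both chains.

- **We never compute the bits of $g$** (Lemma 3). Any expansion $\sum_j D_j2^j$ with easily computed integer digits will do. Rough approximations of $X/2^j$ modulo 1 give such an expansion of $X$ by telescoping. This needs no threshold circuits, no carries, and no division or comparison of long integers.
- **We never normalize the circuit or track its constants** (Lemma 4). The depth-four expression is read off a single graph. Its constant labels are $0,\pm1$, so counting paths bounds every coefficient.

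Several ingredients are borrowed, and are proved where they are used. Multiplying by discrete logarithms is from [15]. Approximating $2^{-j}$ by a fraction whose denominator is a product of small primes is from [3, 16], and working with $X/2^j$ modulo 1 is from [17]. Recovering a number from rough approximations of its doublings also underlies Kitaev's phase estimation [18]. Branching programs with a stack appear in [19], and treating the smaller subproblem first is a classical way to keep a stack low. Cutting paths into blocks is the matrix-powering idea of [20, 7].

## 2. If the permanent is easy, long sums are easy

All objects below depend on a parameter $n\to\infty$. We use four terms.

- A quantity is *small* if it is at most $2^{(\log n)^{O(1)}}$.
- An integer is *short* if it has a small number of bits.
- A function with short integer arguments and values is *easy* if it has Boolean circuits of small size.
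- A *small arithmetic circuit* is a constant-free circuit of small size and small formal degree.

Easy functions are closed under composition. Arithmetic on short integers is easy, including modular powers and inverses.

**From now on, assume that the second assertion of the theorem fails.** Then permanents of small order have small arithmetic circuits. We nest the next two lemmas only a bounded number of times, so all sizes stay small.

For $F:\{0,1\}^d\to\mathbb Z$, define a homogeneous polynomial of degree $d$ in $2d$ variables:
$$P_F=\sum_{u\in\{0,1\}^d}F(u)\,z_{1,u_1}\cdots z_{d,u_d}.$$

**Valiant's theorem** ([21]; proved in the appendix). *Let $F:\{0,1\}^d\to\{0,1\}$ have a Boolean circuit of size $S\ge d$. Then, for some $k\le S^{O(1)}$, the polynomial $2^kP_F$ is the permanent of a matrix of order $S^{O(1)}$ whose entries are variables or $-1,0,1,2$.*

**Lemma 1.** *If $F:\{0,1\}^d\to\mathbb Z$ is easy, then $2^kP_F$ has a small arithmetic circuit for some small $k$.*

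*Proof.* Apply Valiant's theorem to the predicate $0\le v<(-1)^\sigma F(u)$ in $(u,v,\sigma)$, where $v$ has enough bits and $\sigma$ is one bit. Set the variable for $\sigma=1$ to $-1$. Set all other variables for $v$ and $\sigma$ to 1. ∎

**Lemma 2.** *Let $F(u,v)$ be easy, and let $v$ range over an interval whose endpoints are easy functions of $u$. The following are easy:*

(a) *the sum $\sum_vF(u,v)$;*

(b) *the least $v$ with $F(u,v)=0$, when there is one;*

(c) *the product $\prod_vF(u,v)\bmod p$, as a function of $u$ and a short prime $p$.*

*Moreover, every language in CH/poly is easy on inputs of small length.*

*Proof.* (a) Extend $F$ by zero so that $v$ ranges over all strings of a fixed length. Take the circuit for $2^kP_F$. Given $u$, set $z_{i,u_i}=1$ and $z_{i,1-u_i}=0$ in the positions of $u$, and set all variables in the positions of $v$ to 1. The output is the short integer $2^k\sum_vF(u,v)$. A small Boolean circuit finds it by evaluating every gate modulo $2^K$, where $K$ is small and exceeds the bit length of every possible output.

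(b) Use binary search, counting zeros by (a).

(c) By (a), we can detect a factor divisible by $p$. Suppose there is none. A residue $\gamma$ is a primitive root exactly when $\gamma^j\equiv1$ for just one $j\in[1,p-1]$. So (a) and (b) find the least primitive root $\gamma$. The discrete logarithm of $F(u,v)$ to base $\gamma$ is easy by (b). Add these logarithms by (a), and raise $\gamma$ to their sum.

For the last claim, use (a) once for each majority quantifier, and hard-wire the advice. ∎

## 3. Digits by telescoping

Put $N=2^n$ and
$$g=f_1\cdots f_N=\sum_\alpha g_\alpha x^\alpha.$$
The absolute values of the coefficients of each factor sum to at most $(N^C+1)2^{N^C}\le4^{N^C}$. Hence $|g_\alpha|\le4^{N^{C+1}}$. Also $\deg g\le N^{C+1}$.

Let $t$ be the least positive even integer with $t^2\ge2(C+2)n$. Put $\ell=t^2/2$ and $L=2^\ell$. Then $t=O(\sqrt n)$ and $N^{C+2}\le L\le2^{O(n)}$. For $n\ge2$ we therefore have
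$$\deg g<L,\qquad |g_\alpha|\le 2^L/8.$$

**Lemma 3.** *There is an easy integer-valued function $D$ such that*
$$g(x)=\sum_{0\le\alpha,j<L}D(\alpha,j)\,2^jx^\alpha.$$

*Proof.* Let $p_1,\dots,p_{L^2}$ be the first $L^2$ primes above $L$. By Chebyshev's estimate they are at most $L^{O(1)}$. The map $h\mapsto p_h$ is easy by Lemma 2: count divisors to test primality, count primes, and search.

*Step 1: residues.* Let $p$ be one of these primes, and let $1\le y<p$. The value $f_i(y)$ is a sum of terms $\pm2^jy^\alpha$, selected by the bits of the coefficients of $f_i$. By Lemma 2, $f_i(y)\bmod p$ is easy, and hence so is $g(y)\bmod p$. Since $\sum_{y=1}^{p-1}y^a\equiv0$ for $0<|a|<p-1$, we have
$$g_\alpha\equiv-\sum_{y=1}^{p-1}g(y)\,y^{-\alpha}\pmod p\qquad(0\le\alpha<L).$$
Thus $g_\alpha\bmod p$ is an easy function of $(\alpha,p)$.

*Step 2: approximation modulo 1.* Write $X=g_\alpha$. For $0\le j\le L$ we find a rational number $\theta_j$ and an integer $m_j$ such that
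$$\left|\frac X{2^j}-\theta_j-m_j\right|\le\frac18, \tag{1}$$
and such that $16L^2\theta_j$ is an easy function of $(\alpha,j)$. The integers $m_j$ are never computed.

At the two ends, take $\theta_0=\theta_L=0$, $m_0=X$ and $m_L=0$.

For $0<j<L$, use the odd numbers $A_i=p_{(i-1)L+1}\cdots p_{iL}\ge2^L$. Put
$$M=\prod_{i=1}^jA_i,\qquad Z=X\prod_{i=1}^j\frac{A_i-1}2.$$
Then $Z/M=2^{-j}X\prod_{i\le j}(1-1/A_i)$, so
$$\left|\frac ZM-\frac X{2^j}\right|\le\frac{|X|}{2^j}\cdot\frac j{2^L}\le\frac1{16}.$$

For $h\le jL$, let $\rho_h=Z\,(M/p_h)^{-1}\bmod p_h$. This is an easy function of $(\alpha,j,h)$: Step 1 gives the residue of $X$, and Lemma 2(c) gives those of $A_i$, $Z$ and $M/p_h$. The congruence $Z\equiv\sum_h\rho_hM/p_h$ holds modulo each prime factor of the squarefree number $M$. So $Z/M$ differs from $\sum_h\rho_h/p_h$ by an integer. Now set
$$\theta_j=\frac1{16L^2}\sum_{h=1}^{jL}\left\lfloor\frac{16L^2\rho_h}{p_h}\right\rfloor.$$
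The sum is easy by Lemma 2(a), and $\theta_j$ is within $1/16$ of $\sum_h\rho_h/p_h$. This gives (1).

*Step 3: telescoping.* Define $D(\alpha,j)=m_j-2m_{j+1}$. Then
$$\sum_{j=0}^{L-1}D(\alpha,j)\,2^j=m_0-2^Lm_L=X.$$
By (1), the integer $D(\alpha,j)$ lies within $3/8$ of $2\theta_{j+1}-\theta_j$. It is therefore the nearest integer to that number, and so it is easy. ∎

## 4. Depth four from one graph

The next lemma does not use our assumption on the permanent.

**Lemma 4.** *Let $P$ be homogeneous of degree $t^2$, with a constant-free circuit of size and formal degree at most $S$. Put $W=(S+1)^{2+\lfloor\log S\rfloor}$. Then $P$ is a sum of at most $W^{t-1}$ products of $t$ homogeneous integer polynomials of degree $t$. In each factor, the absolute values of the coefficients sum to less than $2^W$.*

*Proof.* Delete the gates that do not lead to the output. Order the others so that children precede parents.

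A *stack* is a sequence of gates $v_1\dots v_h$, possibly empty, such that
$$\delta(v_i)\ge\delta(v_{i+1})+\dots+\delta(v_h)\qquad\text{for all }i<h.$$
Its *value* is the product of the polynomials computed at its gates. Reading from the right, the sum of the formal degrees at least doubles at each step. So for $h\ge2$ we have $2^{h-2}\le\delta(v_1)\le S$. Hence there are at most $W$ stacks.

Form a directed graph on the stacks. The edges leaving a nonempty stack $\sigma v$ depend on its last gate $v$.

| Last gate | Edges leaving $\sigma v$ |
|---|---|
| an input | to $\sigma$, labelled by that variable or constant |
| $v=a\pm b$ | to $\sigma a$ with label $1$, and to $\sigma b$ with label $\pm1$ |
| $v=a\times b$, named so that $\delta(a)\ge\delta(b)$ | to $\sigma ab$, with label $1$ |

Parallel edges are allowed. Each target is again a stack, and it is lexicographically smaller than $\sigma v$. So the graph is acyclic. Outdegrees are at most 2, so fewer than $2^W$ paths start at any vertex.

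The value of a nonempty stack is the sum, over its outgoing edges, of the label times the value of the target. By induction, $P$ is the sum of the products of the labels along all paths from the stack consisting of the output gate to the empty stack. Taking homogeneous parts of degree $t^2$, we may keep only the paths with exactly $t^2$ *variable edges*, that is, edges labelled by a variable.

Cut each such path just after its variable edges number $t,2t,\dots,(t-1)t$. There are at most $W^{t-1}$ choices for the stacks at the cuts. Once these are fixed, the pieces vary independently. The $i$-th piece is any path between its prescribed endpoints that has exactly $t$ variable edges and, if $i<t$, ends with one.

The sum over these paths therefore factors into $t$ sums. Each has fewer than $2^W$ terms, and each term is zero or $\pm$ a monomial of degree $t$. ∎

## 5. Proof of the theorem

View the function $D$ of Lemma 3 as a function of $2\ell=t^2$ bits: those of $\alpha$ followed by those of $j$, each listed from the least significant. By Lemma 1, some $2^kP_D$ has a small arithmetic circuit. Apply Lemma 4 to it. The resulting $W$ is small, and each factor has at most $T=(2t^2)^t$ monomials.

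Set every $z_{i,0}$ to 1, and substitute
$$z_{i,1}=x^{2^{i-1}},\qquad z_{\ell+i,1}=2^{2^{i-1}}\qquad(1\le i\le\ell).$$
By Lemma 3, this turns $2^kP_D$ into $2^kg$. Each factor becomes a polynomial in $x$ with at most $T$ monomials, degree at most $tL$, and coefficients of absolute value at most $2^{W+tL}$.

These coefficients are sparse. Writing the original coefficients in binary shows that each factor becomes a sum of at most $WT$ terms $\pm2^ax^b$. A sum of at most $WT$ powers of two has at most $WT$ nonzero binary digits. Collecting positive and negative terms separately, we get
$$2^kg\in\mathrm{SPS}_{s,e},\qquad s=tW^tT,\qquad e=W+tL.$$

Both $s$ and $e$ tend to infinity, with $\log s\le\sqrt n\,(\log n)^{O(1)}$ and $\log e=O(n)$. Since $(1+c)/2<1$, the hypotheses give $q(s)+r(e)\le2^{o(n)}$. So for large $n$ we have $H_{q(s)+r(e)}\subseteq H_N$.

The polynomial $2^kg$ is thus a nonzero member of $\mathrm{SPS}_{s,e}$ that vanishes on $H_{q(s)+r(e)}$. This contradicts the hitting property. The second assertion follows, and it implies the first. ∎

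## Appendix. Valiant's theorem in the form used

This is a variant of the standard gadget proof. It is included so that the constants can be checked.

**From circuits to independent sets.** Introduce a Boolean variable for each gate. This gives a CNF of size $O(S)$ in which $u$ has exactly $F(u)$ satisfying extensions. Add the clause $y\vee\bar y$ for every variable $y$.

Form a graph $\Gamma$ whose vertices are the literals and the clauses. Join each literal to its negation, and each clause to its literals. Give the literal "$u_i=b$" weight $z_{i,b}$, all other literals weight 1, and all clauses weight $-1$. Writing $w_v$ for these weights, we have
$$\sum_{J\text{ independent}}\ \prod_{v\in J}w_v=P_F.$$
Indeed, fix the consistent set of literals in $J$. Each clause containing none of them contributes a factor $1-1$. Only complete satisfying assignments survive.

**From independent sets to the permanent.** The permanent of a weighted adjacency matrix is the total weight of the cycle covers of its digraph. For each edge $\varepsilon=vv'$ of $\Gamma$, with its ends in a fixed order, create a gadget on three nodes $(v,\varepsilon),(v',\varepsilon),\varepsilon$ with adjacency matrix
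$$G=\begin{pmatrix}0&-1&1\\-1&1&1\\1&1&1\end{pmatrix}.$$
For each vertex $v$ of $\Gamma$, add a node $v$ with a loop of weight $w_v$, and a directed *outer cycle* through $v$ and all the nodes $(v,\varepsilon)$. An outer arc has weight 2 if it leaves the second node of a gadget, and weight 1 otherwise.

Group the cycle covers by their outer arcs. In each gadget, delete the row of any node left by a chosen outer arc, and the column of any node entered by one. The gadget contributes the permanent of what remains, or zero if that is not square. Row 3 and column 3 always remain. The principal submatrices on $\{3\}$, $\{1,3\}$, $\{2,3\}$ and $\{1,2,3\}$ have permanents $1,1,2,0$. The two other possible square submatrices have permanent 0.

So a group contributes only if each outer cycle is used entirely or not at all, and the set $J$ of vertices with unused outer cycles is independent. The loops then contribute $\prod_{v\in J}w_v$. Each edge $vv'$ contributes exactly 2: from its gadget if $v'\in J$, and from an outer arc otherwise. The permanent is therefore $2^kP_F$, where $k$ is the number of edges of $\Gamma$. ∎

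## References

1. P. Koiran, *Shallow circuits with high-powered inputs*, ICS 2011; arXiv:1004.4960.
2. J. Heintz and C.-P. Schnorr, *Testing polynomials which are easy to compute*, STOC 1980.
3. W. Hesse, E. Allender and D. A. M. Barrington, *Uniform constant-depth threshold circuits for division and iterated multiplication*, J. Comput. System Sci. 65 (2002).
4. P. Bürgisser, *On defining integers and proving arithmetic circuit lower bounds*, Comput. Complexity 18 (2009).
5. P. Koiran and S. Perifel, *Interpolation in Valiant's theory*, Comput. Complexity 20 (2011).
6. P. Bürgisser, *Intractability of Hilbert's Nullstellensatz implies algebraic hardness of permanent*, arXiv:2606.25121.
7. P. Koiran, *Arithmetic circuits: the chasm at depth four gets wider*, Theoret. Comput. Sci. 448 (2012); arXiv:1006.4700.
8. S. Tavenas, *Improved bounds for reduction to depth 4 and depth 3*, arXiv:1304.5777.
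9. S. Chillara, M. Kumar, R. Saptharishi and V. Vinay, *The chasm at depth four, and tensor rank: old results, new insights*, arXiv:1606.04200.
10. S. Tavenas, PhD thesis, ENS Lyon, 2014.
11. P. Koiran, N. Portier, S. Tavenas and S. Thomassé, *A τ-conjecture for Newton polygons*, arXiv:1308.2286.
12. Claude (Anthropic), *VP ≠ VNP over every field*, preprint, 2026.
13. OpenAI, *Circuit lower bounds for Hamiltonian cycle and the permanent*, preprint, 24 November 2026.
14. M. Prunescu, *The permanent in the squarefree Nullsack and Knapsack polynomials*, arXiv:2612.15716.
15. P. Beame, S. Cook and H. J. Hoover, *Log depth circuits for division and related problems*, SIAM J. Comput. 15 (1986).
16. A. Chiu, G. Davida and B. Litow, *Division in logspace-uniform NC¹*, RAIRO Theor. Inform. Appl. 35 (2001).
17. E. Allender, N. Balaji and S. Datta, *Low-depth uniform threshold circuits and the bit-complexity of straight line programs*, MFCS 2014.
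18. A. Kitaev, *Quantum measurements and the Abelian stabilizer problem*, arXiv:quant-ph/9511026.
19. S. Mengel, *Arithmetic branching programs with memory*, arXiv:1303.1969.
20. M. Agrawal and V. Vinay, *Arithmetic circuits: a chasm at depth four*, FOCS 2008.
21. L. G. Valiant, *Completeness classes in algebra*, STOC 1979.
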